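\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\hX}{{\widehat X}}
\newcommand{\hPhi}{{\widehat\Phi}}
\newcommand{\hg}{{\hat\gamma}}
\newcommand{\ho}{{\hat\omega}}

\begin{document}

\title{Adiabatic stability and Fourier-Mukai transform on elliptic
Calabi-Yau threefolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

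\begin{abstract}
By a theorem of Diaconescu, the Fourier-Mukai transform of a Weierstrass
Calabi-Yau threefold embeds moduli stacks of semistable one dimensional
sheaves as open and closed substacks in moduli stacks of semistable two
dimensional sheaves. A short proof is given here. The two stability
conditions are expressed by a single additive weight, and they correspond
because this weight is positive on the degree one cohomology of a
transform. Closedness is deduced from Langton's theorem.
\end{abstract}

\tableofcontents

\section{Introduction}

The derived equivalences introduced by Mukai \cite{Mu} are a standard means
of comparing moduli spaces of sheaves. For elliptic fibrations they were
developed in \cite{FMW,Br,BM}, among other works, and \cite{BBR} gives a
systematic account. To compare entire moduli spaces one must show that
Gieseker semistability is preserved. On elliptic surfaces this was done for
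one dimensional sheaves by Yoshioka \cite[Thm.~3.15]{Yo}.

The counterpart for Calabi-Yau threefolds is due to Diaconescu
\cite[Thm.~1.1]{Di}, who applied it to Donaldson-Thomas invariants of two
dimensional sheaves. It has recently been used to compute contributions to
Gopakumar-Vafa invariants \cite{Zh}. The purpose of this paper is to give a
short proof of Diaconescu's theorem.

\subsection{The main result}

Schemes are of finite type over $\IC$, points are closed, sheaves are
coherent, and Chern characters have rational coefficients. Let $B$ be a
smooth Fano surface and $p:X\to B$ a Weierstrass model, with $X$ smooth,
projective and $K_X=0$. Write $\sigma$ for the section, $\Theta$ for its
image, $f$ for the fiber class, and $H=-p^*K_B$.

The dual fibration $\hX\to B$ is canonically isomorphic to $X\to B$, and the
symbols $p,\sigma,\Theta,f,H$ will be used on both. Let $\hat\rho$ and $\rho$
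be the projections of $\hX\times_BX$ to $\hX$ and $X$, and let $\Delta$ be
the diagonal. With the normalization used in \cite{Di}, the Fourier-Mukai
transform $\Phi:D^b(\hX)\to D^b(X)$ is
\begin{equation}\label{eq:kernel}
\Phi(G)=R\rho_*(\hat\rho^*G\otimes^L\CP),\qquad
\CP=\CI_\Delta\otimes\hat\rho^*\CO(\Theta)\otimes\rho^*\CO(\Theta+H).
\end{equation}
Given $\hg=(C,n,m)\in H_2(B,\IZ)\oplus\IZ\oplus\IZ$, set
\[
a=-K_B\cdot C,\qquad \gamma=\phi(\hg)=(C,\ m-a/2,\ n).
\]
An object $F$ on $\hX$ has invariants $\hg$, and an object $E$ on $X$ has
invariants $\gamma$, if
\[
\ch(F)=(0,\ 0,\ \sigma_*C+nf,\ m),\qquad
\ch(E)=(0,\ p^*C,\ (m-a/2)f,\ -n).
\]
Thus $m=\chi(F)$. The class $\gamma$ is two dimensional when $C\neq0$, and
pure sheaves with these invariants are then called vertical.

For real numbers $s>1$ and $0<t<s$ consider the ample classes
\[
\ho=\Theta+sH\ \text{ on }\hX,\qquad \omega=t\Theta+sH\ \text{ on }X.
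\]
Let $\CM_\ho(\hX,\hg)$ and $\CM_\omega(X,\gamma)$ be the stacks of flat
families of Gieseker semistable sheaves with the indicated invariants. A
sheaf on $X$ is \emph{adiabatically $\omega$-semistable} if it is Gieseker
semistable for $t'\Theta+sH$ whenever $0<t'\leq t$. Families of such sheaves
form a substack $\CM^{\sf ad}_\omega(X,\gamma)\subset\CM_\omega(X,\gamma)$.

\begin{theo}[Diaconescu]\label{main}
Let $\hg=(C,n,m)$ with $C\neq0$ and $m>0$, and let $\gamma=\phi(\hg)$. There
is an integer $N\geq1$, depending only on $\hg$, such that the following hold
for all real $s>1+m|n|$ and $0<t<s/N$.

$(i)$ The functor $\Phi$ induces an isomorphism of stacks
\[
\CM_\ho(\hX,\hg)\xrightarrow{\ \sim\ }\CM^{\sf ad}_\omega(X,\gamma).
\]

$(ii)$ The inclusion
$\CM^{\sf ad}_\omega(X,\gamma)\subset\CM_\omega(X,\gamma)$ is an open and
closed immersion.
\end{theo}

This gives \cite[Thm.~1.1]{Di} with the constants $s_1=2+m|n|$ and
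$t_1=1/(2N)$. One can take for $N$ any positive integer bounding $h^0(F)$ on
$\CM_\ho(\hX,\hg)$. The condition $C\neq0$ is implicit in the original
statement, which concerns two dimensional sheaves on $X$. Classes with $C=0$
are treated in Remark \ref{fibercase}.

\subsection{Relation to earlier work}

The proof in \cite{Di} passes through a third notion, generic semistability,
defined by restriction to elliptic surfaces. This is compared with adiabatic
semistability by a Grauert-M\"ulich type argument. That proof also uses
locally free resolutions to establish purity, Grothendieck's lemma to control
destabilizing quotients, and good moduli spaces for part $(ii)$.

None of these steps is needed below, and no result of \cite{Di} is used. Both
stability conditions, purity included, are written as inequalities for one
additive weight $w_\infty$. A four line argument shows that $w_\infty$ is
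positive on nonzero sheaves of the form $\Phi^1(G)$ (Lemma \ref{positive}),
and both directions of the correspondence follow formally. The bound on $t$
comes from restricting to the section $\Theta$. Closedness comes from
comparing two extensions of a family over a punctured curve. The only outside
inputs are Riemann-Roch and the standard facts recalled in Sections
\ref{stabsect} and \ref{FMsect}.

Several of the ideas have earlier sources. Stability defined by an additive
weight is due to King \cite{Ki}. The principle that a tilting equivalence
preserves it, when the weight has suitable signs on the torsion pair, is
known for modules \cite{SY,Ch}, and Lo \cite{Lo2} developed a general
framework for weight functions and tilts, with applications to elliptic
surfaces. Lemmas \ref{back} and \ref{forward} are instances of this
principle. The large $s$ estimate in Lemma \ref{dualweight} is a rearranged
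form of one in \cite{Di}, and the comparison of two extensions is modelled on
the usual proof of separatedness of moduli spaces \cite{La}. What is added
here is the choice of weight with its positivity, the bound in Lemma
\ref{uniform}, and their use in proving closedness.

Related results on threefolds were obtained by Lo and Zhang \cite{LZ} for
products, and by Lo \cite{Lo1}. An earlier, longer version of \cite{Lo1}
describes transforms of stable one dimensional sheaves by other stability
conditions, and leaves their relation to adiabatic stability open. The
question raised in \cite{Di}, whether
$\CM^{\sf ad}_\omega(X,\gamma)=\CM_\omega(X,\gamma)$ for small $t$, is not
part of Theorem \ref{main} and is not addressed here.

\section{Weights and adiabatic stability}

This section rewrites stability on $X$ in terms of additive functions. Fix
$\hg$ as in Theorem \ref{main}. If $C$ is not effective, there are no sheaves
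with invariants $\hg$ or $\gamma$. It will therefore be assumed that $a>0$.

\subsection{Numerical invariants on Weierstrass models}

By adjunction $\Theta+H$ restricts trivially to $\Theta$. Since $H$ is nef, it
follows that $\Theta+H$ is nef. The class $\Theta+uH$ is ample for $u\gg0$,
hence for all $u>1$.

Let $\CA$ be the category of sheaves on $X$, or on $\hX$, whose support does
not dominate $B$. It is closed under subsheaves, quotients and extensions.
It contains all sheaves of dimension at most one. It also contains all
sheaves with invariants $\gamma$, because these are torsion and have
$\ch_1\cdot f=0$. For $E\in\CA$ define
\[
r(E)=\Theta\cdot H\cdot\ch_1(E),\qquad d(E)=H\cdot\ch_2(E),\qquad
e(E)=\Theta\cdot\ch_2(E)+r(E)/2.
\]
These functions extend additively to complexes with cohomology in $\CA$.

The fibers of $p$ are integral, so a sheaf $E\in\CA$ has $\ch_1(E)=p^*D$ with
$D$ effective or zero. Hence $d(E)=-H\cdot c_2(E)$ is an integer, and
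\begin{equation}\label{eq:rank}
r(E)=-K_B\cdot D\geq0,\qquad r(E)=0\iff\dim E\leq1.
\end{equation}
Riemann-Roch gives
\begin{equation}\label{eq:RR}
e(E)=\chi(E)-\chi(E(-\Theta)),\qquad \chi(E)=\ch_3(E)+r(E).
\end{equation}
For the second formula, note that $\chi-\ch_3$ is a linear function of
$\ch_1$. It can be evaluated on $\CO_{p^{-1}(D)}$, which has $\ch_3=0$ and
$\chi=\chi(\CO_D)-\chi(\CO_D(K_B))=-K_B\cdot D$.

\subsection{Gieseker stability and weights}\label{stabsect}

The spaces $\IR^k$ are ordered lexicographically, so the sign of a vector is
that of its first nonzero entry. A two dimensional sheaf $E$ is
$\omega$-semistable if it is pure and $P_\omega(E')\leq P_\omega(E)$ for all
subsheaves $0\neq E'\subset E$, where
\[
P_\omega(E)=\frac{(\omega\cdot\ch_2(E),\ \chi(E))}{\omega^2\cdot\ch_1(E)/2}.
\]
A one dimensional sheaf $F$ is $\ho$-semistable if
\begin{equation}\label{eq:dimone}
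\chi(F')\,(\ho\cdot\ch_2(F))-\chi(F)\,(\ho\cdot\ch_2(F'))\leq0
\quad\text{for all }F'\subset F.
\end{equation}
Purity is included in \eqref{eq:dimone}. The following standard facts hold
for Gieseker semistability with respect to an ample line bundle on a
projective variety. They will be applied only on $\hX$.

\begin{itemize}
\item[$(S.1)$] Semistable sheaves with a fixed Hilbert polynomial form a
bounded family \cite[Thm.~3.3.7]{HL}.
\item[$(S.2)$] Semistability is open in flat families
\cite[Prop.~2.3.1]{HL}.
\item[$(S.3)$] If $S$ is a smooth curve and $0\in S$, a flat family of
semistable sheaves over $S\setminus\{0\}$ extends to a flat family of
semistable sheaves over $S$. This is Langton's theorem \cite{La},
\cite[Thm.~2.B.1]{HL}.
\end{itemize}

The class $\gamma$ has $(r,d,e,\ch_3)=(a,0,m,-n)$. Therefore $d$ and the two
functions
\[
\lambda=e-\frac ma\,r,\qquad \eta=\ch_3+\frac na\,r
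\]
vanish on it. Define the weights
\[
w_u=(ud+\lambda,\ \eta)\in\IR^2\quad(1<u<\infty),\qquad
w_\infty=(d,\ \lambda,\ \eta)\in\IR^3.
\]
For a fixed $E$, the sign of $w_\infty(E)$ is the sign of $w_u(E)$ for
$u\gg0$.

\begin{defi}
Let $1<u\leq\infty$. A sheaf $E\in\CA$ is $w_u$-semistable if $w_u(E)=0$ and
$w_u(E')\leq0$ for every subsheaf $E'\subset E$.
\end{defi}

By additivity, the last condition can be replaced by $w_u(Q)\geq0$ for every
quotient $Q$ of $E$, and extensions of $w_u$-semistable sheaves are
$w_u$-semistable.

\begin{lemm}\label{weights}
$(i)$ If $E\neq0$ has dimension at most one, then $w_u(E)>0$ for
$1<u\leq\infty$.

$(ii)$ A sheaf with invariants $\gamma$ is $\omega$-semistable if and only if
it is $w_{s/t}$-semistable.

$(iii)$ An adiabatically $\omega$-semistable sheaf with invariants $\gamma$
is $w_\infty$-semistable.
\end{lemm}

\begin{proof}
$(i)$ For finite $u$ one has
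$w_u(E)=((\Theta+uH)\cdot\ch_2(E),\,\chi(E))>0$. The case $u=\infty$ follows
by taking $u\gg0$.

$(ii)$ Let $E$ be the sheaf and $u=s/t$. By $(i)$, either condition implies
that $E$ is pure. For $0\neq E'\subset E$ one then has
$\omega^2\cdot\ch_1(E')/2=t(s-t/2)\,r(E')>0$, and \eqref{eq:RR} yields
\[
P_\omega(E')-P_\omega(E)=
\frac{\big(t\,(ud+\lambda)(E'),\ \eta(E')\big)}{t(s-t/2)\,r(E')}.
\]
This has the sign of $w_u(E')$.

$(iii)$ By $(ii)$, each subsheaf has $w_u\leq0$ for all finite $u\geq s/t$.
\end{proof}

\section{Fourier-Mukai transform and weights}

Theorem \ref{main} is proven in this section. From now on $s>1+m|n|$.

\subsection{Basic properties of the transform}\label{FMsect}

Write $\Phi^i(G)$ for the $i$-th cohomology sheaf of $\Phi(G)$. Two standard
facts will be used.

\begin{itemize}
\item[$(F.1)$] There is a Fourier-Mukai functor $\hPhi:D^b(X)\to D^b(\hX)$
with $\hPhi\Phi\simeq[-1]$ and $\Phi\hPhi\simeq[-1]$. Its kernel, like $\CP$,
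is a sheaf on $\hX\times_BX$ which is flat over both factors. See
\cite[Thm.~1.2, Lemma~8.4]{BM} or \cite[Thm.~6.18]{BBR}.
\item[$(F.2)$] For any scheme $T$, the pulled back kernels define functors
$\Phi_T$, $\hPhi_T$ between $D^b(\hX\times T)$ and $D^b(X\times T)$, which
satisfy the same relations and commute with derived base change. If $\CF$ is
a $T$-flat sheaf, the points $\tau\in T$ for which $\Phi(\CF_\tau)[i]$ is a
sheaf form an open set, over which $\Phi_T(\CF)[i]$ is a flat family of
sheaves. The same holds for $\hPhi$. See \cite[Prop.~6.13]{Brth} and
\cite[Ch.~1 and 6]{BBR}.
\end{itemize}

By $(F.1)$, the transform of a sheaf has cohomology only in degrees $0$ and
$1$. Hence $\Phi^0,\hPhi^0$ are left exact and $\Phi^1,\hPhi^1$ are right
exact. All four functors are local over $B$, so they preserve $\CA$. The
spectral sequences of the two compositions degenerate. They give
$\Phi^i\hPhi^i=0$ and $\hPhi^i\Phi^i=0$ for $i=0,1$, together with exact
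sequences
\begin{gather}
0\to\Phi^1\hPhi^0(E)\to E\to\Phi^0\hPhi^1(E)\to0,\label{eq:seqE}\\
0\to\hPhi^1\Phi^0(F)\to F\to\hPhi^0\Phi^1(F)\to0\label{eq:seqF}
\end{gather}
for all sheaves $E$ on $X$ and $F$ on $\hX$ \cite[Lemma~9.2]{BM}.

The next lemma is a case of the known action of $\Phi$ on cohomology
\cite[(6.26)]{BBR}. The computation is included for completeness.

\begin{lemm}\label{chern}
Let $G\in\CA$ be a sheaf on $\hX$ and $\beta=\ch_2(G)$.

$(i)$ One has $r(\Phi G)=d(G)$ and $d(\Phi G)=-r(G)$.

$(ii)$ If $\dim G\leq1$, then $(r,d,e,\ch_3)(\Phi G)=(a',0,m',-n')$, where
\[
a'=H\cdot\beta,\qquad m'=\chi(G),\qquad n'=(\Theta+H)\cdot\beta.
\]

$(iii)$ $G$ has invariants $\hg$ if and only if $\Phi G$ has invariants
$\gamma$.
\end{lemm}

\begin{proof}
Put $V=Rp_*(G(\Theta))$. The sequence $0\to\CI_\Delta\to\CO\to\CO_\Delta\to0$
and \eqref{eq:kernel} give an exact triangle
\[
\Phi G\longrightarrow(p^*V)(\Theta+H)\longrightarrow G(2\Theta+H).
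\]
Write $\ch_1(G)=p^*D$ and $C'=p_*\beta$. Grothendieck-Riemann-Roch gives
$\ch_0(V)=0$ and $\ch_1(V)=C'+D$. The triangle then yields
$\ch_1(\Phi G)=p^*C'$ and
\[
p_*\ch_2(\Phi G)=(C'+D)-(C'+2D)=-D,
\]
which proves $(i)$. If $\dim G\leq1$, then $D=0$ and
$\ch_2(V)=\chi(G(\Theta))-a'/2=m'+n'-3a'/2$. Hence
\[
\ch(\Phi G)=
\big(0,\ \ p^*C',\ \ (m'-a'/2)f+(\sigma_*C'+n'f-\beta),\ \ -n'\big).
\]
Since $\Theta\cdot(\sigma_*C'+n'f-\beta)=0$, this proves $(ii)$.

Either condition in $(iii)$ implies $\dim G\leq1$, by $(i)$ and
\eqref{eq:rank}. The last formula shows that $\Phi G$ has invariants $\gamma$
exactly when $(C',n',m')=(C,n,m)$ and $\beta=\sigma_*C+nf$.
\end{proof}

\begin{lemm}\label{dualweight}
A sheaf $F$ with invariants $\hg$ is $\ho$-semistable if and only if
$w_\infty(\Phi F')\leq0$ for every subsheaf $F'\subset F$.
\end{lemm}

\begin{proof}
Attach $a',m',n'$ to $F'$ as in Lemma \ref{chern}. Then
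$w_\infty(\Phi F')=(0,\lambda',\eta')$, with $\lambda'=m'-ma'/a$ and
$\eta'=na'/a-n'$. The left side of \eqref{eq:dimone} is
\begin{equation}\label{eq:larges}
m'\big((s-1)a+n\big)-m\big((s-1)a'+n'\big)
=\big((s-1)a+n\big)\lambda'+m\eta'.
\end{equation}
As $H$ and $\Theta+H$ are nef, $0\leq a'\leq a$ and $0\leq n'\leq n$. Thus
$|m\eta'|\leq mn<s-1$. If $\lambda'\neq0$, then $|\lambda'|\geq1/a$, and the
first term on the right has absolute value at least $s-1$. Since $m>0$, it
follows that \eqref{eq:larges} always has the sign of $(\lambda',\eta')$.
\end{proof}

In particular $\CM_\ho(\hX,\hg)$ does not depend on $s>1+m|n|$. Taking $s$
integral shows that $(S.1)$--$(S.3)$ apply to it. Using $(S.1)$, fix an
integer $N\geq1$ such that
\begin{equation}\label{eq:N}
h^0(F)\leq N\quad\text{for all $\ho$-semistable $F$ with invariants }\hg.
\end{equation}

The correspondence rests on the following observation.

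\begin{lemm}\label{positive}
If $G\in\CA$ and $A=\Phi^1(G)$ is nonzero, then $w_\infty(A)>0$.
\end{lemm}

\begin{proof}
Since $\hPhi^1\Phi^1=0$, the transform $K=\hPhi(A)$ is a sheaf, and
$\Phi K\simeq A[-1]$. Lemma \ref{chern}$(i)$ gives $d(A)=r(K)\geq0$ and
$r(A)=-d(K)$. If $d(A)>0$, the claim holds. Otherwise $\dim K\leq1$ by
\eqref{eq:rank}, so $d(K)\geq0$ and $r(A)\leq0$. Then $\dim A\leq1$, and
Lemma \ref{weights}$(i)$ applies.
\end{proof}

\subsection{From $X$ to $\hX$}

\begin{lemm}\label{back}
Every $w_\infty$-semistable sheaf $E$ with invariants $\gamma$ is isomorphic
to $\Phi F$ for an $\ho$-semistable sheaf $F$ with invariants $\hg$.
\end{lemm}

\begin{proof}
The subsheaf $\Phi^1\hPhi^0(E)$ in \eqref{eq:seqE} has $w_\infty\leq0$, so it
vanishes by Lemma \ref{positive}. Hence $E\simeq\Phi F$ for $F=\hPhi^1(E)$,
and $F$ has invariants $\hg$ by Lemma \ref{chern}$(iii)$. If $F'\subset F$,
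then $\Phi^0F'\subset E$, and Lemma \ref{positive} gives
\[
w_\infty(\Phi F')=w_\infty(\Phi^0F')-w_\infty(\Phi^1F')\leq0.
\]
By Lemma \ref{dualweight}, $F$ is $\ho$-semistable.
\end{proof}

\subsection{From $\hX$ to $X$}

In this subsection $F$ is an $\ho$-semistable sheaf with invariants $\hg$,
and $E=\Phi F$. By Lemma \ref{chern}$(iii)$, $E$ has invariants $\gamma$, so
$w_u(E)=0$ for all $u$.

\begin{lemm}\label{forward}
$E$ is a sheaf, and it is $w_\infty$-semistable.
\end{lemm}

\begin{proof}
The subsheaf $F'=\hPhi^1\Phi^0(F)$ in \eqref{eq:seqF} has
$\Phi F'\simeq\Phi^0F$. Since $w_\infty(E)=0$, Lemma \ref{dualweight} gives
\[
w_\infty(\Phi^1F)=w_\infty(\Phi^0F)=w_\infty(\Phi F')\leq0.
\]
Thus $\Phi^1F=0$ by Lemma \ref{positive}. So $E$ is a sheaf and
$\hPhi^1E\simeq F$.

Let $Q$ be a quotient of $E$. Then $F''=\hPhi^1Q$ is a quotient of $F$, so
$w_\infty(\Phi F'')\geq0$ by Lemma \ref{dualweight}. Sequence \eqref{eq:seqE}
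for $Q$ and Lemma \ref{positive} give
\[
w_\infty(Q)=w_\infty(\Phi^1\hPhi^0Q)+w_\infty(\Phi F'')\geq0.\qedhere
\]
\end{proof}

\begin{lemm}\label{uniform}
$E$ is $w_u$-semistable for every real $u>N$.
\end{lemm}

\begin{proof}
Let $E'\subset E$. By Lemmas \ref{forward} and \ref{weights}$(i)$, $E$ is
pure, and saturating $E'$ can only increase $w_u(E')$. So assume that $E/E'$
is zero or pure of dimension two. Since $w_\infty(E')\leq0$, one has
$d(E')\leq0$, and if $d(E')=0$ then $w_u(E')\leq0$. There remains the case
$d(E')\leq-1$, where it suffices to show that $\lambda(E')\leq N$.

The associated points of $E'$, $E$ and $E/E'$ are generic points of surfaces
$p^{-1}(D)$. Hence a local equation of $\Theta$ is a non-zero-divisor on all
three sheaves. It follows that $\sigma^*E'\subset\sigma^*E\simeq L\sigma^*E$,
and that $e(E')=\chi(\sigma^*E')$ by \eqref{eq:RR}.

The three factors of $\CP$ in \eqref{eq:kernel} restrict on
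$\rho^{-1}(\Theta)\simeq\hX$ to $\CO(-\Theta)$, $\CO(\Theta)$ and $\CO$. Base
change therefore gives $L\sigma^*E\simeq Rp_*F$, so $h^0(\sigma^*E)=h^0(F)$.
As $\dim\sigma^*E'\leq1$, one obtains from \eqref{eq:N}
\[
\lambda(E')\leq e(E')=\chi(\sigma^*E')\leq h^0(\sigma^*E')\leq h^0(F)\leq N.
\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Set $u=s/t$, so that $u>N$. For a sheaf $E$ with invariants $\gamma$ the
following are equivalent:
\begin{itemize}
\item[$(a)$] $E$ is adiabatically $\omega$-semistable;
\item[$(b)$] $E$ is $w_\infty$-semistable;
\item[$(c)$] $E\simeq\Phi F$ for an $\ho$-semistable sheaf $F$ with
invariants $\hg$.
\end{itemize}
Indeed, $(a)\Rightarrow(b)$ is Lemma \ref{weights}$(iii)$ and
$(b)\Rightarrow(c)$ is Lemma \ref{back}. The implication $(c)\Rightarrow(a)$
follows from Lemmas \ref{uniform} and \ref{weights}$(ii)$, because $s/t'>N$
for $0<t'\leq t$.

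\medskip
{\it Part $(i)$.} By Lemma \ref{forward}, $\Phi F$ is a sheaf with invariants
$\gamma$ for every $F$ as in $(c)$. Thus $\Phi$ and $\hPhi[1]$ exchange the
points of $\CM_\ho(\hX,\hg)$ and $\CM^{\sf ad}_\omega(X,\gamma)$. By $(F.2)$,
$\Phi_T$ and $\hPhi_T[1]$ are inverse equivalences between the groupoids of
families over any scheme $T$, compatibly with base change. This proves $(i)$.

\medskip
{\it Part $(ii)$.} Condition $(c)$ says that $\hPhi(E)[1]$ is an
$\ho$-semistable sheaf. This is an open condition by $(F.2)$ and $(S.2)$.

An open subset of a scheme is closed if its preimage in every smooth curve is
closed. So let $\CE$ be a family in $\CM_\omega(X,\gamma)$ over a smooth curve
$S$, whose fibers away from a point $0\in S$ satisfy $(a)$--$(c)$. It must be
shown that $\CE_0$ satisfies $(b)$. Since $\CE_0$ is $w_u$-semistable, a
subsheaf $A\subset\CE_0$ with $d(A)=0$ has $w_\infty(A)=(0,w_u(A))\leq0$. It
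therefore suffices to prove that $d(A)\leq0$ for all $A\subset\CE_0$.

By $(i)$ and $(S.3)$ there is a family $\CE'$ in
$\CM^{\sf ad}_\omega(X,\gamma)$ over $S$ which agrees with $\CE$ away from
$0$. Shrink $S$ so that a function $z$ generates the ideal of $0$. By
flatness, $\CE$ and $\CE'$ are both subsheaves of $\CE[z^{-1}]$. After
multiplying $\CE'$ by a power of $z$, one has
\[
z^l\CE\subset\CE'\subset z\CE
\]
for some $l\geq1$. Regard sheaves killed by a power of $z$ as sheaves on $X$,
by pushing forward, and consider the exact sequence
\[
0\to Q\to\CE/\CE'\to\CE_0\to0,\qquad Q=z\CE/\CE'.
\]

The middle term is a subsheaf of $W=z^{-l}\CE'/\CE'$, which is an iterated
extension of copies of $\CE'_0$. By Lemmas \ref{forward} and \ref{uniform},
$W$ is $w_v$-semistable for all $N<v\leq\infty$. On the other hand, $Q$ is a
quotient of $z\CE/z^l\CE$. This is an iterated extension of copies of $\CE_0$,
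so it is $w_u$-semistable. Choosing $N<v<u$, one finds
\[
v\,d(Q)+\lambda(Q)\ \leq\ 0\ \leq\ u\,d(Q)+\lambda(Q),
\]
and hence $d(Q)\geq0$. Given $A\subset\CE_0$, its preimage $\tilde A$ in
$\CE/\CE'$ is a subsheaf of the $w_\infty$-semistable sheaf $W$, so
$d(\tilde A)\leq0$. Therefore $d(A)=d(\tilde A)-d(Q)\leq0$, as required.
\hfill$\Box$

\begin{rema}\label{fibercase}
Let $\hg=(0,n,m)$, with $m>0$, be the invariants of a sheaf, so that
$n\geq0$. Sheaves with invariants $\hg$ or $\gamma$ are then supported on
finitely many fibers, and those on $X$ are one dimensional. The theorem holds
for them too, for all $s>1$ and $0<t<s$.

To see this, replace $\CA$ by the category of sheaves supported on finitely
many fibers, and every $w_u$ by $w=ne+m\,\ch_3$. If $G$ has invariants
$(0,n',m')$, then $\ch(\Phi G)=(0,0,m'f,-n')$ and $w(\Phi G)=nm'-mn'$. Lemmas
\ref{weights}$(ii)$ and \ref{dualweight} now restate the definition of
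semistability. In particular semistability on $X$ is independent of $t$,
which gives part $(ii)$. In Lemma \ref{positive}, let $K$ have invariants
$(0,n',m')$. Then $\ch_2(A)=-m'f$ forces $m'\leq0$. So $K$ is not zero
dimensional, $n'>0$, and $w(A)=mn'-nm'>0$. Lemmas \ref{back} and
\ref{forward} follow with the same proofs, and $(F.2)$ gives part $(i)$.
\end{rema}

\begin{thebibliography}{99}

\bibitem{BBR} C.~Bartocci, U.~Bruzzo, and D.~Hern\'andez Ruip\'erez.
{\em Fourier-Mukai and Nahm transforms in geometry and mathematical physics}.
Progress in Mathematics 276, Birkh\"auser, 2009.

\bibitem{Br} T.~Bridgeland. Fourier-Mukai transforms for elliptic surfaces.
{\em J. Reine Angew. Math.}, 498:115--133, 1998.

\bibitem{Brth} T.~Bridgeland. {\em Fourier-Mukai transforms for surfaces and
moduli spaces of stable sheaves}. PhD thesis, University of Edinburgh, 1998.

\bibitem{BM} T.~Bridgeland and A.~Maciocia. Fourier-Mukai transforms for K3
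and elliptic fibrations. {\em J. Algebraic Geom.}, 11:629--657, 2002.

\bibitem{Ch} C.~Chindris. On the invariant theory for tame tilted algebras.
arXiv:1109.2915.

\bibitem{Di} D.-E.~Diaconescu. Vertical sheaves and Fourier-Mukai transform
on elliptic Calabi-Yau threefolds. arXiv:1509.07749.

\bibitem{FMW} R.~Friedman, J.~Morgan, and E.~Witten. Vector bundles and F
theory. {\em Comm. Math. Phys.}, 187:679--743, 1997.

\bibitem{HL} D.~Huybrechts and M.~Lehn. {\em The geometry of moduli spaces of
sheaves}. Second edition, Cambridge University Press, 2010.

\bibitem{Ki} A.~D.~King. Moduli of representations of finite-dimensional
algebras. {\em Quart. J. Math. Oxford}, 45:515--530, 1994.

\bibitem{La} S.~G.~Langton. Valuative criteria for families of vector bundles
on algebraic varieties. {\em Ann. of Math.}, 101:88--110, 1975.

\bibitem{Lo1} J.~Lo. Fourier-Mukai transforms of slope stable torsion-free
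sheaves on Weierstrass elliptic threefolds. arXiv:1710.03771.

\bibitem{Lo2} J.~Lo. Weight functions, tilts, and stability conditions.
arXiv:2007.06857.

\bibitem{LZ} J.~Lo and Z.~Zhang. Preservation of semistability under
Fourier-Mukai transforms. arXiv:1510.00310.

\bibitem{Mu} S.~Mukai. Duality between $D(X)$ and $D(\hat X)$ with its
application to Picard sheaves. {\em Nagoya Math. J.}, 81:153--175, 1981.

\bibitem{SY} Y.~Sekiya and K.~Yamaura. Tilting theoretical approach to moduli
spaces over preprojective algebras. arXiv:1008.4451.

\bibitem{Yo} K.~Yoshioka. Moduli spaces of stable sheaves on abelian
surfaces. {\em Math. Ann.}, 321:817--884, 2001.

\bibitem{Zh} L.~Zhao. Gopakumar-Vafa invariants and Mordell-Weil lattices.
arXiv:2611.23735.

\end{thebibliography}
\end{document}
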